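\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\am}{\alpha_-}
\newcommand{\ap}{\alpha_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathbf g}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}

\title{The singular limit of the Allen-Cahn equation past singularities:
optimal thickness and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $u_t=\Delta u+\ep^{-2}f(u)$, with $f$ a
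balanced bistable nonlinearity, in any space dimension and for
arbitrary initial data with two bounded derivatives. We compare its
solution with the solution $\phi$ of the level set equation of mean
curvature flow, both before and after singularities appear. We prove
that the transition layer lies in $\{|\phi|\le C\ep\}$. This removes
the logarithm from the known estimate past singularities. We also
identify the first order correction. Up to an explicit shift of the
initial data, which vanishes when $f$ is odd, the solution is enclosed
between standing waves centered on the level sets
$\{\phi=\pm C\ep^2|\ln\ep|^2\}$. Both orders are optimal.

Next we treat the Neumann problem, and we show that the uniform
$O(\ep)$ estimate is false once the wells are unbalanced by a term of
order $\ep$.
\end{abstract}

\section{Introduction}

\subsection{The Allen-Cahn equation and the level set flow}

When a bistable reaction is much faster than diffusion, the solution
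separates into two phases. They are joined by a thin layer that moves
approximately by its mean curvature. The accuracy of this approximation
is well understood while the limit interface is smooth, but mean
curvature flow becomes singular in finite time. The aim of this paper
is to obtain optimal error bounds that hold across the singularities.

We study the problem
\[
(P^\ep)\qquad u_t=\Delta u+\ep^{-2}f(u)\quad\text{in }\R^N\times(0,\infty),
\qquad u(\cdot,0)=u_0,
\]
where $N\ge2$. The function $f$ is $C^2$, its zeros are $\am<a<\ap$, and
\[
f'(\alpha_\pm)<0,\qquad \mu:=f'(a)>0,\qquad \int_{\am}^{\ap}f(u)\,du=0.
\]
We call $f$ \emph{odd} if $f(a+s)=-f(a-s)$, as is the case for
$f(u)=u-u^3$. The only assumption on $u_0\in C^2(\R^N)$ is
\[
C_0:=1+\|u_0\|_\infty+\|\n u_0\|_\infty+\|D^2u_0\|_\infty<\infty .
\]
In particular $\n u_0$ may vanish on $\{u_0=a\}$. We write $\ue$ for the
solution and $\Gamma^\ep_t:=\{\ue(\cdot,t)=a\}$ for its interface.

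The limit problem is
\[
(P^0)\qquad \phi_t=\Delta\phi-\frac{D^2\phi(\n\phi,\n\phi)}{|\n\phi|^2},
\qquad \phi(\cdot,0)=u_0-a .
\]
It has a unique bounded uniformly continuous viscosity solution for all
$t\ge0$, and every level set of $\phi$ is a generalized motion by mean
curvature \cite{ES,CGG,GGIS}. Our first result locates the layer.

\begin{thm}[Generation and motion of interface]\label{width}
Let $0<\eta<\min(a-\am,\ap-a)$ and $t^\ep:=\mu^{-1}\ep^2|\ln\ep|$. There
exist $C,\ep_0>0$, depending only on $N,f,C_0,\eta$, such that for
$\ep<\ep_0$ and $t^\ep\le t\le\ep^{-1}$,
\[
\ue(x,t)\in\begin{cases}
[\am-\eta,\ap+\eta]&\text{for all }x,\\
[\am-\eta,\am+\eta]&\text{if }\phi(x,t)\le-C\ep,\\
[\ap-\eta,\ap+\eta]&\text{if }\phi(x,t)\ge C\ep .
\end{cases}
\]
Moreover $|\phi(\cdot,t)|\le C\ep$ on $\Gamma^\ep_t$ for $0\le t\le\ep^{-1}$.
\end{thm}

The next theorem describes the solution inside the layer. Let $U$ be the
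increasing standing wave, centered as follows:
\begin{equation}\label{U}
U''+f(U)=0,\qquad U(\pm\infty)=\alpha_\pm,\qquad \int_\R zU'(z)^2\,dz=0 .
\end{equation}
Lemma \ref{entire} defines a constant $\sigma=\sigma(f)$, which is $0$
when $f$ is odd. Let $\phi^\ep$ be the solution of the level set
equation with
\[
\phi^\ep(\cdot,0)=u_0-a+\sigma\ep|\n u_0| .
\]
For $E\subset\R^N$ we put
$\sd(x,E):=\dist(x,E)-\dist(x,\R^N\setminus E)\in[-\infty,\infty]$.

\begin{thm}[Profile of the layer]\label{profile}
Let $n\ge1$. There exist $C,\ep_0>0$, depending only on $N,f,C_0,n$,
with the following property. Set $\kappa:=C\ep^2|\ln\ep|^2$. Then, for
$\ep<\ep_0$, $x\in\R^N$ and $Ct^\ep\le t\le\ep^{-1}$,
\[
U\Big(\frac{\sd(x,\{\phi^\ep(\cdot,t)\le\kappa\})}{\ep}\Big)-\ep^n
\le\ue(x,t)\le
U\Big(\frac{\sd(x,\{\phi^\ep(\cdot,t)<-\kappa\})}{\ep}\Big)+\ep^n .
\]
\end{thm}

\begin{thm}[Error estimate]\label{error}
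Let $f$ be odd. There exist $C,\ep_0>0$, depending only on $N,f,C_0$,
such that for $\ep<\ep_0$ and $0\le t\le\ep^{-1}$, the function $\ue-a$
has the sign of $\phi$ wherever $|\phi|\ge C\ep^2|\ln\ep|^2$. In
particular
\[
|\phi(\cdot,t)|\le C\ep^2|\ln\ep|^2\quad\text{on }\Gamma^\ep_t .
\]
\end{thm}

These theorems require no information on the singularities, and they
allow the level sets to fatten. For a regular initial interface they
take a more familiar form.

\begin{cor}[Convergence of interface]\label{regular}
Let $f$ be odd. Suppose that $\Gamma_0:=\{u_0=a\}$ is a compact
$C^{3+\vartheta}$ hypersurface on which $\n u_0\neq0$, and that
$\liminf_{|x|\to\infty}u_0>a$.
\begin{enumerate}
\item If the mean curvature flow $\Gamma_t$ of $\Gamma_0$ is smooth on
$[0,T]$, then the Hausdorff distance between $\Gamma^\ep_t$ and
$\Gamma_t$ is at most $C\ep^2|\ln\ep|^2$ for $0\le t\le T$.
\item If $\Gamma_0$ has positive mean curvature and $\mathcal T$ is the
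arrival time of its flow, extended by $0$ outside $\Gamma_0$, then
$|\mathcal T(x)-t|\le C\ep^2|\ln\ep|^2$ for all $x\in\Gamma^\ep_t$ and
$0\le t\le\ep^{-1}$.
\end{enumerate}
\end{cor}

\begin{rem}[Optimality of the thickness estimate]
The order $\ep$ in Theorem \ref{width} is the width of $U(\cdot/\ep)$,
so it cannot be lowered. For general $f$ it is also the order of the
error in the position. Indeed, suppose that $\Gamma_0$ is the unit sphere
and that $u_0=a+|x|-1$ near it. By Theorem \ref{profile}, after
generation and away from the extinction time, the points of
$\Gamma^\ep_t$ satisfy
\[
|x|=\sqrt{(1-\sigma\ep)^2-2(N-1)t}+\ep\,U^{-1}(a)+O(\ep^2|\ln\ep|^2).
\]
The term of order $\ep$ is present unless $\sigma=0$ and $U(0)=a$.
\end{rem}

\begin{rem}[Optimality of the error estimate]
Proposition \ref{sharp} gives a fixed smooth $u_0$ for which the bound
of Theorem \ref{error} is attained for all small $\ep$, including the
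power of the logarithm. We do not claim that this power is optimal for
each individual datum of Corollary \ref{regular}.
\end{rem}

Let us compare with earlier work. For general data and a smooth limit
flow, Chen \cite{C} obtained an $O(\ep|\ln\ep|)$ estimate. Alfaro,
Hilhorst and Matano \cite{AHM} improved it to $O(\ep)$, on time
intervals $[0,T]$ that end before the first singular time and with
constants depending on $T$. In the same setting Alfaro and Matano
\cite{AM} proved convergence to the profile $U$, up to an unidentified
displacement of order $\ep$. Finer estimates are known for well prepared
data and smooth flows \cite{MS,BP,FLS}. In particular Bellettini and
Paolini \cite{BP} obtained the order $\ep^2|\ln\ep|^2$ in that case, and
Nochetto, Paolini and Verdi \cite{NPV} obtained $\ep^2$ for the double
obstacle potential.

Convergence past singularities was proved by Evans, Soner and Souganidis
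\cite{ESS} and by Ilmanen \cite{I}; see \cite{NV} for the double
obstacle problem. The best rate that we know of for $(P^\ep)$ past
singularities is due to Alfaro, Droniou and Matano \cite{ADM}. They
enclose the layer between generalized flows that start at distance
$O(\ep|\ln\ep|)$ from $\Gamma_0$. Theorem \ref{width} removes this
logarithm. Theorems \ref{profile} and \ref{error} gain almost a further
power of $\ep$, and they improve on \cite{AHM,AM} even while the flow is
smooth.

Our main geometric tool comes from the theory of noncollapsing
\cite{SW,A}. Andrews, Langford and McCoy \cite{ALM} showed that the
inscribed curvature is a subsolution of the linearized flow, and Brendle
\cite{B} found an additional gradient term in that inequality. We use
Brendle's term in an essential way, on the smooth graphs by which Evans
and Spruck \cite{ES} approximate $\phi$. Curvature is also compared with
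$|\n\phi|^{-1}$ in recent work of Colding and Minicozzi \cite{CM} on the
regularity of $\phi$ in $\R^3$.

\subsection{The Neumann problem and the perturbed equation}

The results of \cite{AHM} concern a bounded domain, and ours carry over
to that setting.

\begin{thm}[Neumann problem]\label{neumann}
Let $\Omega$ be a smooth bounded domain and let $u_0$ be constant outside
a ball. Assume that $\phi>0$ on $(\R^N\setminus\Omega)\times[0,T]$. Then
Theorems \ref{width}, \ref{profile} and \ref{error} hold in
$\overline\Omega\times[0,T]$ for the solution of the Neumann problem in
$\Omega$. The constant $\ep_0$ now depends also on $\Omega$, $u_0$ and $T$.
\end{thm}

After $u_0$ is suitably extended, the assumption holds as long as the
generalized flow of $\Gamma_0$ stays inside $\Omega$. If $\Omega$ is
convex, this is true for every $T$. Together with \eqref{nondeg} below,
Theorem \ref{neumann} therefore contains Theorems 1.3 and 1.5 of
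\cite{AHM} for the balanced equation.

Those theorems also allow the nonlinearity $f(u)-\ep g^\ep(x,t,u)$. The
restriction to $g^\ep\equiv0$ is necessary here: by Proposition
\ref{forced}, the $O(\ep)$ estimate for the perturbed equation can fail
near the first singular time. We do not treat the systems of \cite{AHM}.

\medskip
The paper is organized as follows. Section \ref{s:formal} contains the
formal computation that guides the proof. Section \ref{s:gen} deals with
the generation of interface. In Section \ref{s:balls} we study tangent
balls along a smooth flow, and in Section \ref{s:motion} we use them to
build a modified distance function. The main results are proved in
Section \ref{s:proof}, and the two examples are given in Section
\ref{s:opt}.

\section{Formal derivation of the corrected profile}\label{s:formal}

Unless otherwise stated, we work from now on in the stretched variables
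$x/\ep$ and $t/\ep^2$, which we again denote by $x$ and $t$. Thus
\[
u_t=\Delta u+f(u),\qquad u(\cdot,0)=a+\ep^2\psi_0,\qquad
|\n\psi_0|\le (C_0-1)/\ep,\qquad |D^2\psi_0|\le C_0,
\]
and $0\le t\le\ep^{-3}$. Level set functions are divided by $\ep^2$.
It is enough to prove upper bounds, since lower bounds follow on
replacing $u$ by $-u$ and $f$ by $-f(-\,\cdot)$. The parameter $\ep$ is
always small. We let $F_1$ be a Lipschitz constant of $f$ on an interval
that contains $[\am-1,\ap+1]$ and the range of $u$.

As $z\to\pm\infty$, both $U'$ and $|U-\alpha_\pm|$ are comparable to
$e^{-\lambda_\pm|z|}$, where $\lambda_\pm=\sqrt{-f'(\alpha_\pm)}$. Hence
$b:=-U''/U'$ is bounded, and so is $b'=f'(U)+b^2$. We set
\[
q:=\ep^{n+6},\qquad \ell:=\ell_0|\ln\ep|,
\]
where $\ell_0\ge1$ is fixed so that $e^{-\lambda_\pm\ell}\le q^2$.

A function $U(z(x,t))$ is a super-solution if
\begin{equation}\label{zeq}
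z_t-\Delta z+b(z)(|\n z|^2-1)\ge0 .
\end{equation}
The signed distance to a smooth flow with second fundamental form $A$
satisfies $d_t-\Delta d=|A|^2d+O(|A|^3d^2)$. As in \cite{BP,NPV}, we
remove the leading term by correcting the shape of the profile. Let
$m:=\int z^2U'^2/\int U'^2$, and define $W_1,W_2$ by $W_j(0)=0$ and
\[
W_1'=\frac1{U'^2}\int_z^\infty sU'(s)^2ds,\qquad
W_2'=-\frac1{U'^2}\int_z^\infty(s^2-m)U'(s)^2ds .
\]
Both integrands have zero integral over $\R$, the first by \eqref{U}.
Therefore
\begin{equation}\label{W}
\begin{gathered}
W_1''-2bW_1'=-z,\qquad W_2''-2bW_2'=z^2-m,\\
|W_j|\le C(1+|z|)^{j+1},\qquad |W_j'|+|W_j''|\le C(1+|z|)^j .
\end{gathered}
\end{equation}

Formally, the function $z$ given by $z+|A|^2W_1(z)=d$ solves
\eqref{zeq} up to cubic terms. This breaks down where the flow has no
tangent balls of radius much larger than $\ell$. There one can instead
push the layer outward by a distance of order $\ell$, as in
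\cite{ESS,ADM}. We will interpolate between the two constructions by
pushing outward a distance of order $\ell^2/(r+\ell)$, where $r$ is a
radius of tangent balls. Initially we can take $r$ proportional to
$|\n\psi_0|$. The push then amounts to changing the level by
$O(\ell^2)$, which is $O(\ep^2|\ln\ep|^2)$ in the original variables.

\section{Generation of interface}\label{s:gen}

In the earliest stage we compare $u$ with a single entire solution in
one variable. The barriers used to construct it are variants of those in
\cite{C,AHM}.

\subsection{An entire solution}

Let $\cY:\R\to(\am,\ap)$ be the inverse of the increasing function
\[
v\mapsto(v-a)\exp\int_a^v\Big(\frac{\mu}{f(s)}-\frac1{s-a}\Big)ds .
\]
Then $\mu s\cY'(s)=f(\cY(s))$, $\cY(0)=a$ and $\cY'(0)=1$. The quotient
$\cY''/\cY'=(f'(\cY)-\mu)/(\mu s)$ is continuous and bounded, say by
$\mu C_1$. In particular $|\cY(s)-a-s|\le Cs^2$.

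\begin{lem}\label{entire}
There exist a solution $w$ of $w_t=w_{\xi\xi}+f(w)$ in $\R^2$ and a
constant $\sigma$ such that
\begin{gather}
\cY\big(e^{\mu t}(\xi-C_1e^{\mu t})\big)\le w(\xi,t)\le
\cY\big(e^{\mu t}(\xi+C_1e^{\mu t})\big),\label{w1}\\
|w(\xi,t)-U(\xi+\sigma)|\le Ce^{-ct}\quad\text{for }t\ge0.\label{w2}
\end{gather}
If $f$ is odd, then $w-a$ is odd in $\xi$ and $\sigma=0$.
\end{lem}

\begin{proof}
Inserting the two bounds of \eqref{w1} into $w_t-w_{\xi\xi}-f(w)$ gives
$e^{2\mu t}(\mp\mu C_1\cY'-\cY'')$. So they are a sub- and a
super-solution. The solution with data $\cY(e^{-\mu j}\xi)$ at time $-j$
stays between them, and we let $w$ be a subsequential limit as
$j\to\infty$. This construction preserves oddness.

By a theorem of Fife and McLeod \cite[Theorem 3.1]{FM}, a solution with
values in $[\am,\ap]$ whose initial limits at $\pm\infty$ are
$\alpha_\pm$ converges uniformly, at an exponential rate, to a translate
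of $U$. This gives \eqref{w2}.
\end{proof}

\subsection{Comparison with the entire solution}

Fix $t_1:=C_2\ell$, with $C_2$ so large that the following hold. The
right side of \eqref{w2} is at most $q/4$ for
$t\ge t_1-2\mu^{-1}|\ln\ep|$. Each fixed solution of $\dot v=f(v)$ is
within $q/8$ of its limit for $t\ge t_1$, if $\ep$ is small. By
comparison with such a solution,
\begin{equation}\label{top}
u\le\ap+\eta\ \text{ for }t\ge\mu^{-1}|\ln\ep|,\qquad
u\le\ap+q/4\ \text{ for }t\ge t_1 .
\end{equation}

We need the following localization property. There is $C_3$ such that,
for two solutions $u_1,u_2$ with values in the range fixed above,
\begin{equation}\label{local}
u_2-u_1\ge\ep^2\text{ on }B(x_0,C_3\ell)\times\{0\}
\ \Longrightarrow\ u_2>u_1\text{ on }\{x_0\}\times[0,t_1].
\end{equation}
Indeed, the maximum principle in this ball gives
\[
u_2-u_1\ge\ep^2e^{-F_1t}
-Ce^{(F_1+1)t-C_3\ell/\sqrt N}\sum_i\cosh(x_i-x_{0,i}).
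\]

\begin{thm}\label{gen}
There is a constant $C$ for which the following hold.
\begin{enumerate}
\item If $|z|\le2\ell$ and
$\psi_0+\sigma|\n\psi_0|\le z|\n\psi_0|-C\ell^2$ at $x_0$, then
$u(x_0,t_1)\le U(z)+q/4$.
\item If $\psi_0(x_0)\le-C/\ep$, then $u(x_0,t)<a$ on $[0,t_1]$, and
$u(x_0,t)\le\am+\eta$ on $[\mu^{-1}|\ln\ep|,t_1]$.
\item If $f$ is odd and $\psi_0(x_0)\le-C\ell^2$, then $u(x_0,t)<a$ on
$[0,t_1]$.
\end{enumerate}
Only in the second statement does $C$ depend on $\eta$.
\end{thm}

\begin{proof}
Write $\n\psi_0(x_0)=|\n\psi_0(x_0)|e$ with $|e|=1$, and put
$\beta:=\ep^2(|\n\psi_0(x_0)|+1)\in[\ep^2,C_0\ep]$. Suppose that
$|\beta y|\le3C_0\ep\ell$ and $u(x_0,0)\le a+\beta y-C_4\ep^2\ell^2$. Set
$\xi:=y+(x-x_0)\cdot e$. On $B(x_0,C_3\ell)$, Taylor's formula and
\eqref{w1} give
\[
u(x,0)\le a+\beta\xi+(C-C_4)\ep^2\ell^2,\qquad
w(\xi,\mu^{-1}\ln\beta)\ge a+\beta\xi-C\ep^2\ell^2 .
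\]
If $C_4$ is large, \eqref{local} yields
\[
u(x_0,t)<w(y,t'),\qquad t':=t+\mu^{-1}\ln\beta,\qquad 0\le t\le t_1 .
\]
Taking $y=z-\sigma$ and using \eqref{w2} proves the first statement.
Taking $y=0$ proves the third.

For the second, take $y=-M\ep/\beta\le-M/C_0$ with $M$ large. Choose
$T_\eta$ so that the error in \eqref{w2} is at most $\eta/2$ after time
$T_\eta$. If $t'\ge T_\eta$, then
$w(y,t')\le U(y+\sigma)+\eta/2\le\am+\eta$. If $t'\le T_\eta$, then
\eqref{w1} gives
$w(y,t')\le\cY(e^{\mu t'}y/2)=\cY(-M\ep e^{\mu t}/2)$. This is less than
$a$, and it is at most $\am+\eta$ when $t\ge\mu^{-1}|\ln\ep|$.
\end{proof}

\section{Tangent balls along a smooth flow}\label{s:balls}

In this section and the next, $M_t\subset\R^{N+1}$, $t\ge0$, is a smooth
mean curvature flow of periodic graphs, parametrized by normal motion.
Functions on $M_t$ are periodic, so the maximum principle applies to
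them. Let $E_t$ be the epigraph, $\nu$ its outer unit normal, and
$A=\n\nu$. For $\cH:=\partial_t-\Delta_{M_t}$ and the position
$Y\in M_t$ we have \cite{H}
\begin{equation}\label{evol}
\cH Y=0,\qquad \cH\nu=|A|^2\nu,\qquad \cH A=|A|^2A,\qquad
\cH|A|^2=2|A|^4-2|\n A|^2 .
\end{equation}
For a function $r>0$ on $M_t$ with $B:=I-rA>0$, we define
\[
\cB r:=\cH r+|A|^2r-2\langle\n r,AB^{-1}\n r\rangle .
\]

\subsection{The distance to a moving ball}

Let $R(r)$ be a smooth function with $|R'|\le1$, and put
\[
Z:=Y-r\nu,\qquad S(X,Y,t):=|X-Z|-R(r).
\]
At a point with $X\ne Z$ we write $X-Z=\rho\omega$ with $|\omega|=1$. We
write $\omega=\cos\theta\,\nu+\sin\theta\,e_1$ with $\sin\theta\ge0$, and
complete $e_1$ to an orthonormal basis $(e_i)$ of $T_YM_t$. We set
\[
p:=\cos\theta-R',\qquad Q_1:=\rho R'-r,\qquad Q_2:=\rho R''+R'^2-1 .
\]
Since $\n_iZ=Be_i-\n_ir\,\nu$, the gradient of $S$ in $Y$ is
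\begin{equation}\label{grad}
\g=p\n r-\sin\theta\,Be_1 .
\end{equation}
Given an orthonormal basis $(f_i)$ of $\omega^\perp$, let $\cD$ denote
$\partial_t$ minus the sum of the second derivatives along the curves
$s\mapsto(X+sf_i,\exp_Y(se_i))$.

\begin{lem}\label{ball}
For a suitable choice of $(f_i)$,
\begin{equation}\label{master}
\rho\,\cD S=\rho p\,\cB r+Q_1r|A|^2+Q_2|\n r|^2+2J
+2\langle\g,(R'+\rho AB^{-1})\n r\rangle+|\g|^2,
\end{equation}
where $J:=|B_{11}\cos\theta+\n_1r\,\sin\theta|-B_{11}$. If $\g=0$, then
$J\ge0$. If $\frac12\le B\le\frac32$ and $|R'|<1$, then
\begin{equation}\label{J}
J\ge\frac1{16}\,\frac{1-R'^2}{1-R'\cos\theta}\,|p||\n r|^2
-C|\g|(|\g|+|\n r|).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{evol}, $\cH Z=-(\cH r+|A|^2r)\nu+2A\n r$. Moreover
\[
\cD S=-\omega\cdot\cH Z-R'\cH r+R''|\n r|^2
-\frac1\rho\sum_i\big(|f_i-\n_iZ|^2-(\omega\cdot\n_iZ)^2\big).
\]
By \eqref{grad}, the first two terms add up to
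$p\,\cB r+R'r|A|^2+2\langle\g,AB^{-1}\n r\rangle$, and
$\sum(\omega\cdot\n_iZ)^2=|R'\n r+\g|^2$. Take $f_i=e_i$ for $i\ge2$ and
$f_1=\pm(\cos\theta\,e_1-\sin\theta\,\nu)$, with the sign that makes
$f_1\cdot\n_1Z\ge0$. Then
$\sum|f_i-\n_iZ|^2=r^2|A|^2+|\n r|^2-2J$, which proves \eqref{master}.

If $p\neq0$, then \eqref{grad} gives
\[
B_{11}\cos\theta+\n_1r\,\sin\theta
=\frac{B_{11}(1-R'\cos\theta)+\g_1\sin\theta}{p},
\]
and we also have $(1-R'\cos\theta)^2-p^2=(1-R'^2)\sin^2\theta$. Hence
$J\ge0$ when $\g=0$ and $p\neq0$. When $\g=0$ and $p=0$, we have
$\sin\theta=0$ and $J=0$.

If $|\g|<\frac14\sin\theta$, then
$\frac14\sin\theta\le|p||\n r|\le2\sin\theta$, and \eqref{J} follows from
the same two identities. If $|\g|\ge\frac14\sin\theta$, then
$|p||\n r|\le7|\g|$ and $J\ge-2\sin^2\theta-|\n r|\sin\theta$. The
fraction in \eqref{J} is at most $2$, so \eqref{J} holds again.
\end{proof}

\subsection{A smooth radius function}

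The inscribed and exscribed curvatures are the continuous functions
\[
\bar k_\pm(Y,t):=\sup_{Y'\in M_t\setminus\{Y\}}
\frac{\pm2\langle Y-Y',\nu(Y)\rangle}{|Y-Y'|^2}\ge0 .
\]
They satisfy $-\bar k_-\le A\le\bar k_+$.

\begin{prop}\label{radius}
Let $L\ge1$, and let $\bar r_0>0$ be smooth on $M_0$ with
$(2L+1)\bar r_0\bar k_\pm<1$. Then $\cB\bar r=0$ has a smooth solution
for all $t\ge0$, with $\bar r(\cdot,0)=\bar r_0$ and
$0<\bar r\le\max\bar r_0$. It satisfies $L\bar r\,\bar k_\pm\le1$. That
is, the open balls of radius $L\bar r(Y,t)$ tangent to $M_t$ at $Y$ lie
in $E_t$ and in its complement, respectively.
\end{prop}

\begin{proof}
Let $\lambda_i$ be the eigenvalues of $A$. In terms of $k=1/r$, and in
an eigenbasis of $A$, the equation $\cB r=0$ reads
\begin{equation}\label{keq}
\cH k=|A|^2k-2\sum_i\frac{(\n_ik)^2}{k-\lambda_i}.
\end{equation}
This is the case of equality in Brendle's inequality for $\bar k_+$
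\cite{B}.

\emph{Step 1: if $k>\bar k_++\tau$ at $t=0$, for some $\tau>0$, then $k$
exists for all time and $k>\bar k_++\tau e^{-t}$.} By the maximum
principle, $k\ge\min k(\cdot,0)$, and $k$ is bounded on bounded time
intervals. Suppose that $\tilde k:=k-\tau e^{-t}>0$ equals $\bar k_+$ for
the first time at $(Y,t)$. We claim that at this point
$\n_i\tilde k=0$ whenever $\lambda_i=\tilde k$, and that
\begin{equation}\label{sub}
\cH\tilde k\le|A|^2\tilde k
-2\sum_{\lambda_i<\tilde k}\frac{(\n_i\tilde k)^2}{\tilde k-\lambda_i}.
\end{equation}
This contradicts \eqref{keq}.

First let $\tilde k>\max\lambda_i$. The supremum is then attained at some
$Y'\neq Y$. Take $r=R=1/\tilde k$. The function $S(Y',Y,t)$ has a zero
minimum up to time $t$, so $\g=0$ and $\omega=\nu(Y')$. Also $p<0$ and
$Q_1=Q_2=0$. Since $\cH Y'=0$, moving $Y'$ on the flow rather than along
straight lines does not change $\cD S$. Hence $0\ge\cD S\ge p\,\cB r$.
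Thus $\cB r\ge0$, which is \eqref{sub}.

Now let $\tilde k=\lambda_1=\max\lambda_i$. The tensor $\tilde kI-A$ is
nonnegative up to time $t$. So $\n\tilde k=(\n A)(e,e)$ for each unit
vector $e$ in its kernel. As the osculating ball is inscribed, the cubic
term $(\n_eA)(e,e)$ vanishes, and therefore $\n_e\tilde k=0$. Extend
$e_1$ to a vector field $v$ such that, at $Y$,
\[
\n_1v=\sum_{\lambda_j<\tilde k}\frac{\n_j\tilde k}{\tilde k-\lambda_j}\,e_j,
\qquad \n_iv=0\quad(i>1).
\]
The function $\tilde k|v|^2-A(v,v)$ has a zero minimum. Applying $\cH$ to
it, and using \eqref{evol} and the Codazzi identity
$\n_1A_{1j}=\n_j\tilde k$, we obtain \eqref{sub}.

Thus $k-\lambda_i>\tau e^{-t}$. Equation \eqref{keq} is then semilinear
with quadratic growth in the gradient, and its bounded solution
continues for all time \cite{LSU}.

\emph{Step 2.} Apply Step 1 to the two orientations of $M_t$, with the
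initial value $1/((2L+1)\bar r_0)$. This gives solutions
$k_\pm>\bar k_\pm$ of \eqref{keq} with $\lambda_i$ replaced by
$\pm\lambda_i$. Put $\hat k:=(L+1)k_++Lk_-$. By the Cauchy-Schwarz
inequality,
\[
(L+1)\frac{(\n_ik_+)^2}{k_+-\lambda_i}+L\frac{(\n_ik_-)^2}{k_-+\lambda_i}
\ge\frac{(\n_i\hat k)^2}{\hat k-\lambda_i},
\]
so $\hat k$ is a sub-solution of \eqref{keq}. The solution $k$ with the
same initial value $1/\bar r_0$ is global by Step 1, and
$k\ge\hat k\ge L\bar k_\pm$. We take $\bar r:=1/k$.
\end{proof}

\section{Motion of interface}\label{s:motion}

Let $\bar r$ be as in Proposition \ref{radius}, and assume that
$\bar r\le1/\ep$. Let $d(X,t):=\sd(X,E_t)$. We construct a modification
$\zeta$ of $d$ that satisfies \eqref{zeq} in the viscosity sense, however
large the curvature of $M_t$ may be.

Five constants are chosen in the following order: $P_0$ large, $g_0$
small, $\gamma_0$ small, $\Lambda_0$ large, $L$ large. They depend only
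on $N$ and $f$. In this section $C$ and $c$ depend only on $N$ and $f$,
and not on these five constants. We put
\[
\Lambda:=\Lambda_0\ell,\qquad P:=P_0\Lambda .
\]
Note that $|A|\le C/(L\bar r)$. We fix a smooth nondecreasing function
$\chi$ that vanishes exactly on $(-\infty,1]$ and equals $1$ on
$[2,\infty)$.

\subsection{A modified signed distance function}

We first lower $\bar r$ slightly, so as to gain a strict inequality. Let
\[
\gamma(s):=\gamma_0\,\chi\Big(\frac s\Lambda\Big)
\Big(\frac\Lambda s+\frac1\ell\Big),\qquad
r:=\bar r\exp\Big(-\int_0^{\bar r}\gamma(s)\frac{ds}s\Big).
\]
The integral is at most $2\gamma_0$, because $\bar r\le1/\ep$. Also
$dr/d\bar r=(1-\gamma)r/\bar r$ and
$|d^2r/d\bar r^2|\le C\gamma_0/\bar r$. Hence
\begin{equation}\label{r}
(1-2\gamma_0)\bar r\le r\le\bar r,\qquad
\big|\cB r-\gamma(\bar r)r|A|^2\big|\le
C\Big(\gamma_0+\frac1L\Big)\frac{|\n r|^2}r,
\end{equation}
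and $\cB r=0$ where $\bar r\le\Lambda$. Next we set
\[
R(r):=2\ell+\sqrt{\hat r^2+\Lambda^2},\qquad
\hat r:=r-2\ell\,\chi(r/2\Lambda).
\]
Then $0\le R'<1$, the difference $1-R'$ is comparable to $\Lambda^2/r^2$
for $r\ge\Lambda/2$, and
\begin{equation}\label{R}
\sqrt{r^2+\Lambda^2}\le R(r)\le r+\frac{C\Lambda^2}{r+\Lambda}.
\end{equation}

The shape correction is
\[
V(z,r):=\chi(r/2\Lambda)^2\big(C_*\ell^2+W_1(z)+W_2(z)/r\big)
\quad\text{for }|z|\le2\ell,
\]
extended continuously by constants in $z$. By \eqref{W}, for a large
$C_*=C_*(f)$ we have
\begin{equation}\label{V}
0\le V\le C\ell^2,\quad |V_z|+|V_{zz}|\le C\ell,\quad
r|V_r|\le C\ell\sqrt V,\quad r^2|V_{rr}|\le C\ell^2 .
\end{equation}
Since $V=0$ for $r\le2\Lambda$, we have $|A|^2|V_z|\le\frac12$ and
$|A|^2V\le\min(1,\Lambda^2/(r+\Lambda))$. With $S$ as in Section
\ref{s:balls}, we define $\Psi_1(X,Y,t)$ implicitly by
\[
\Psi_1+|A|^2V(\Psi_1,r)=S .
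\]

This first family has a defect in one place. When $r$ is comparable to
$\Lambda$ and varies steeply, we cannot verify \eqref{zeq} near the rim
where the ball $B(Z,R)$ crosses $M_t$. A second family of lower and
wider bumps will cover that rim. Put $\bar Z:=Y-\bar r\nu$ and
$\bar R:=\sqrt{\bar r^2+\Lambda^2}$. For $Y$ with
$\bar r(Y,t)\ge\Lambda$, let
\begin{gather*}
\varphi(Y,t):=\max_{Y'\in M_t}\big(P+\bar R(Y')-|Y+P\nu(Y)-\bar Z(Y')|\big),\\
G(\varphi):=g_0\Lambda\big(e^{\varphi/\Lambda}-e^{1/40}\big),\qquad
\Psi_2(X,Y,t):=|X-Y+P\nu|-P-G(\varphi(Y,t)).
\end{gather*}

Where $d>-2\ell$, we define $\zeta(X,t)$ as the minimum over $Y$ of
$\Psi_1$ and $\Psi_2$, truncated to the interval $[-2\ell,\ell]$. Where
$d\le-2\ell$, we put $\zeta:=-2\ell$. The main result of this section is
the following.

\begin{prop}\label{visc}
Let $z$ be $C^{2,1}$ near $(X,t)$, with $t>0$. Assume that $z\le\zeta$ up
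to time $t$, and that $z=\zeta\in(-\ell,\ell)$ at $(X,t)$. Then, at this
point, $|\n z|\le2$ and
\[
\mathcal N:=z_t-\Delta z+\tilde b\,(|\n z|^2-1)\ge0
\quad\text{whenever }|\tilde b-b(z)|\le\ep^2 .
\]
\end{prop}

\subsection{Location of the minimizers}

We omit $t$ from the notation. If $d(X)\ge-2\ell$ and $Y_0\in M_t$ is a
nearest point to $X$, then
\begin{equation}\label{nearest}
\Psi_1(X,Y_0)\le|r+d|-R\le\max\big(d-(R-r),-\Lambda\big),\qquad r=r(Y_0).
\end{equation}
In particular $\zeta\le\max(d,-2\ell)$.

\begin{lem}\label{loc}
Let $-2\ell\le z\le\ell$ and $z\le d(X)$.
\begin{enumerate}
\item If $\Psi_1(X,Y)\le z$, then $|X-Y|\le C\Lambda$ and
$d(X)\le z+C\Lambda^2/(r(Y)+\Lambda)$.
\item If $\Psi_2(X,Y)\le z$, then $|X-Y|\le\Lambda/200$,
$d(X)\le z+\Lambda$ and $\Lambda/40\le\varphi(Y)\le\Lambda$. Any maximizer
$Y'$ for $\varphi(Y)$ satisfies $\bar r(Y')\le20\Lambda$ and
$|Y'-Y|\le CP$. If moreover $\bar r(Y)\le2\Lambda$, then
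$\Psi_1(X,Y)<-2\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $|X-Y+s\nu|\le s+z+\Phi$ with $0<s\le L\bar r(Y)/2$. The
ball $B(Y-s\nu,s)$ lies in $E_t$, so
\begin{equation}\label{push}
z\le d(X)\le z+\Phi .
\end{equation}
If $\bar r(Y)\ge\Lambda$, then also $|X-Y+s'\nu|\ge s'+z>0$ for
$s'=L\bar r(Y)$. Squaring the two inequalities and eliminating
$\langle X-Y,\nu\rangle$, we find
\begin{equation}\label{offset}
\tfrac12|X-Y|^2\le2s\Phi+(z+\Phi)^2 .
\end{equation}
For the first statement, take $s=r$ and
$\Phi=R-r+|A|^2V\le C\Lambda^2/(r+\Lambda)$. When $\bar r\le\Lambda$, the
bound on $|X-Y|$ is immediate.

For the second, take $s=P$ and $\Phi=G(\varphi)$. Then \eqref{push} gives
$G\ge0$, that is, $\varphi\ge\Lambda/40$. The balls $B(Y+P\nu,P)$ and
$B(\bar Z(Y'),\bar r(Y'))$ are disjoint. Hence
$\varphi\le\bar R(Y')-\bar r(Y')\le\Lambda$, and the bounds on $Y'$
follow. Since $G\le2g_0\Lambda$, \eqref{offset} gives
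$|X-Y|\le\Lambda/200$ by the choice of $g_0$ and $\Lambda_0$. Finally, if
$\bar r(Y)\le2\Lambda$, then $R-r\ge\Lambda/5$, so
$\Psi_1(X,Y)\le|X-Y|-\Lambda/5<-2\ell$.
\end{proof}

By the last assertion, the threshold $\bar r\ge\Lambda$ in the second
family can be moved anywhere in $[\Lambda,2\Lambda]$ without changing
$\zeta$. By \eqref{nearest}, $\zeta=-2\ell$ near $\{d=-2\ell\}$. Hence
$\zeta$ is locally Lipschitz in $(X,t)$. We have also shown that
\begin{equation}\label{zd}
\min(d-C\Lambda,\ell)\le\zeta\le\max(d,-2\ell).
\end{equation}

\begin{lem}[The rim is covered]\label{rim}
Suppose that $\zeta(X)=\Psi_1(X,Y)\in(-\ell,\ell)$, $\bar r(Y)\ge\Lambda$
and $r(Y)\le4\Lambda$. Then $\langle X-Y,\nu(Y)\rangle\ge cg_0\Lambda$.
\end{lem}

\begin{proof}
Let $Y_0$ be a nearest point to $X$. By Lemma \ref{loc},
$|Y-Y_0|\le2|X-Y|\le C\Lambda$. If $\bar r(Y_0)\le2\Lambda$, then
\eqref{nearest} gives $d(X)\ge\Lambda/5-\ell$.

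Otherwise both $Y$ and $Y_0$ have tangent balls of radius $L\Lambda$ on
both sides. Then $\langle Y_0-Y,\nu(Y)\rangle$ and
$\langle Y_0-Y,\nu(Y_0)\rangle$ are at most $|Y-Y_0|^2/(2L\Lambda)$, and
consequently
\[
|Y_0+P\nu(Y_0)-\bar Z(Y)|\le P+\bar r(Y)+|Y-Y_0|^2/P .
\]
As $\bar r(Y)\le8\Lambda$, we get
$\varphi(Y_0)\ge(\sqrt{65}-8-C/P_0)\Lambda\ge\Lambda/20$. Therefore
\[
-\ell<\Psi_2(X,Y_0)=d(X)-G(\varphi(Y_0))\le d(X)-g_0\Lambda/40 .
\]
In both cases $d(X)\ge cg_0\Lambda$. The inner ball at $Y$ gives
\begin{equation}\label{height}
\langle X-Y,\nu(Y)\rangle\ge d(X)-|X-Y|^2/(2L\Lambda),
\end{equation}
which completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{visc}: the first family}

Suppose that $\zeta(X)=\Psi_1(X,Y)$, and put $K:=|A|^2V(z,r)$. The
function $S-z-K$ of $(X,Y,t)$ has a zero minimum up to time $t$. Its
first derivatives in $X$ and $Y$ vanish, so
\begin{equation}\label{first}
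(1+K_z)\n z=\omega,\qquad \g=V\n|A|^2+|A|^2V_r\n r .
\end{equation}
In particular $|\n z|\le2$, and $\n z$ is orthogonal to the $f_i$. We
apply $\cD$, together with the second derivative in $X$ in the direction
$\omega$, and obtain
\[
(1+K_z)(z_t-\Delta z)\ge\cD S-\cH K+K_{zz}|\n z|^2 .
\]
Here $\cH$ acts with $z$ frozen. By \eqref{r},
$|\cH r|\le C(r|A|^2+|\n r|^2/r)$. Then \eqref{evol} and \eqref{V} give
\[
-\cH K\ge V|\n A|^2-C\ell^2|A|^2\big(|A|^2+|\n r|^2/r^2\big).
\]
Since $|\n z|=(1+K_z)^{-1}$ and $|K_z|\le C\ell|A|^2$, we arrive at
\begin{multline}\label{N1}
(1+K_z)\mathcal N\ge\cD S+V|\n A|^2+|A|^2(V_{zz}-2bV_z)\\
-C|A|^2\big(\ell^2|A|^2+\ell^2|\n r|^2/r^2+\ep^2\ell\big)
\mathbf 1_{\{r>2\Lambda\}} .
\end{multline}

We have $\rho=\sqrt{\hat r^2+\Lambda^2}+y$, where
$y:=z+2\ell+K\in[\ell,4\ell]$. Hence $Q_1=\hat r\hat r'-r+yR'$ and
$Q_2=(\hat r\hat r')'-1+yR''$, which gives
\begin{equation}\label{Q}
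\begin{array}{lll}
Q_1\ge0,&Q_2\ge0&\text{if }r\le2\Lambda,\\[2pt]
|Q_1|\le C\ell,&|Q_2|\le C\ell/\Lambda&\text{if }r\le4\Lambda,\\[2pt]
Q_1=z+O(\ell\Lambda^2/r^2),\ &Q_2\ge c\ell\Lambda^2/r^3\ &\text{if }r\ge4\Lambda .
\end{array}
\end{equation}

\subsubsection{Small radii}

Let $\bar r\le\Lambda$. Then $V=0$, $\g=0$ and $\cB r=0$. Thus
\eqref{master}, \eqref{N1} and \eqref{Q} give $\mathcal N\ge0$.

\subsubsection{A common estimate for the other radii}

From now on $\bar r\ge\Lambda$. Then $r\ge\Lambda/2$, and $\rho$ is
comparable to $r$. By Lemma \ref{loc} and \eqref{height}, we have
$\cos\theta>0$ and $\sin\theta\le C\Lambda/r$. Consequently
$|p|\le C\Lambda^2/r^2$, and the fraction in \eqref{J} is at least $c$.
By \eqref{first} and \eqref{V}, for any fixed $\tau>0$ and small $\ep$,
\[
|\g||\n r|+\frac{r^2}{\Lambda^2}|\g|^2\le
\tau\,\rho V|\n A|^2+C_\tau\frac{\ell^2|\n r|^2}{L^2r^3}.
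\]
So the term $V|\n A|^2$ controls all terms that contain $\g$. By the
choice of $\gamma_0$ and $L$, the gradient error in \eqref{r} is absorbed
by \eqref{J}. Combining \eqref{master} and \eqref{N1}, we get
\begin{multline}\label{N2}
\rho(1+K_z)\mathcal N\ge c|p||\n r|^2+\frac{r^2}{\Lambda^2}|\g|^2\\
+\Big(Q_2-\frac{C\ell^2}{L^2r^3}\Big)|\n r|^2
+\big(\rho p\,r\gamma(\bar r)+I\big)|A|^2,
\end{multline}
where
\[
I:=rQ_1+\rho(V_{zz}-2bV_z)-C(1+\ell^2/r)\mathbf 1_{\{r>2\Lambda\}} .
\]

\subsubsection{Intermediate radii}

Let $r\le4\Lambda$. Since $\rho p=\langle X-Y,\nu\rangle-Q_1$, Lemma
\ref{rim} and \eqref{Q} give $p\ge cg_0$. The total coefficient of
$|\n r|^2$ in \eqref{N2} is then at least $cg_0-C/\Lambda_0>0$. If
$r\le2\Lambda$, then $I\ge0$. If $r\ge2\Lambda$, then
$I\ge-C\ell\Lambda$, whereas $\rho p\,r\gamma\ge cg_0\gamma_0\Lambda^2$.
Hence $\mathcal N\ge0$ by the choice of $\Lambda_0$.

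\subsubsection{Large radii}

Let $r\ge4\Lambda$. By \eqref{Q}, the third term in \eqref{N2} is
nonnegative. By \eqref{W}, $V_{zz}-2bV_z=-z+(z^2-m)/r$. Also
$\rho=r+z+O(\Lambda^2/r)$. The terms $rz$ and $z^2$ in $I$ therefore
cancel, and
\[
I\ge-C(1+\ell\Lambda^2/r).
\]
If $p\ge(1-R')/2$, then
$\rho p\,r\gamma\ge c\gamma_0\Lambda^2(\Lambda/r+1/\ell)\ge-I$, by the
choice of $\Lambda_0$. Hence $\mathcal N\ge0$.

If $p<(1-R')/2$, then
$\sin^2\theta\ge1-\cos\theta\ge c\Lambda^2/r^2$. On the other hand,
\eqref{grad} gives
\[
\sin^2\theta\le8\big(p^2|\n r|^2+|\g|^2\big)\le
C\frac{\Lambda^2}{r^2}\Big(|p||\n r|^2+\frac{r^2}{\Lambda^2}|\g|^2\Big).
\]
So the first two terms in \eqref{N2} add up to at least $c$. The last
term is at least $-C\Lambda^2|A|^2\ge-C/L^2$. Again $\mathcal N\ge0$.

\subsection{Proof of Proposition \ref{visc}: the second family}

Suppose that $\zeta(X)=\Psi_2(X,Y)$. By Lemma \ref{loc},
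$\bar r(Y)>2\Lambda$. Let $Y'$ be a maximizer for $\varphi(Y)$. We
evaluate $\bar Z$ and $\bar R$ at $Y'$, and $\nu$ and $A$ at $Y$. Let
$\omega_1$ and $\omega_2$ be the unit vectors in the directions of
$X-Y+P\nu$ and $Y+P\nu-\bar Z$. We have $\omega_1\cdot\nu>0$, because
$|X-Y|<P$. We have $\omega_2\cdot\nu>0$, because $\bar Z$ lies outside
the outer ball of radius $L\Lambda$ at $Y$ and $|\bar Z-Y|\le CP$.

We claim that
\begin{equation}\label{tilt}
|\omega_2-\nu|\ge1/(200P_0).
\end{equation}
Indeed $Y-\bar Z=(\bar R-\varphi)\omega_2+P(\omega_2-\nu)$. If
\eqref{tilt} failed, Lemma \ref{loc} would give
$|X-\bar Z|\le\bar R-3\Lambda/200$. By \eqref{r} and \eqref{R}, we would
then have
\[
\Psi_1(X,Y')\le-3\Lambda/200+2(\bar r-r)(Y')
\le(80\gamma_0-3/200)\Lambda<-2\ell,
\]
contrary to $\zeta(X)>-\ell$.

Introduce a further variable $X'\in\R^{N+1}$, and let
$\bar S(X',Y'):=|X'-\bar Z|-\bar R$. By the triangle inequality, the
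function
\[
|X-Y+P\nu|-P-G\big(P-|Y+P\nu-X'|-\bar S(X',Y')\big)-z(X)
\]
is nonnegative up to time $t$. It vanishes at the given points when
$X'=\bar Z+\bar R\omega_2$. Its first derivatives vanish there, so
\[
\n z=\omega_1,\qquad \n_{Y'}\bar S=0,\qquad
(I-PA)\omega_1^\top=G'\,(I+PA)\omega_2^\top ,
\]
where $\top$ denotes the projection onto $T_YM_t$. Here
$g_0\le G'\le3g_0$ and $P|A|\le CP_0/L$. In particular $|\n z|=1$ and
$|\omega_1^\top|\le2G'|\omega_2^\top|$.

Apply Lemma \ref{ball} to $\bar S$. In this case $Q_1=Q_2=0$, $\g=0$ and
$\cB\bar r=0$. So there are bases $(f_i')$ of $\omega_2^\perp$ and
$(e_i')$ of $T_{Y'}M_t$ for which $\cD\bar S\ge0$. By rotating $(f_i')$
we obtain orthonormal bases $(e_i)$ of $T_YM_t$ and $(f_i)$ of
$\omega_1^\perp$ such that
\[
|e_i-f_i'|\le\sqrt2|\omega_2^\top|,\qquad
|f_i-e_i|\le\sqrt2|\omega_1^\top| .
\]
We now move $(X,Y,X',Y')$ simultaneously along $(f_i,e_i,f_i',e_i')$,
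and also move $X$ alone along $\omega_1$. We use
$\cH(Y\pm P\nu)=\pm P|A|^2\nu$ and $\n_i(Y\pm P\nu)=(I\pm PA)e_i$. Both
lengths $|X-Y+P\nu|$ and $|Y+P\nu-X'|$ exceed $P/2$. The second order
condition at the minimum therefore gives
\[
z_t-\Delta z\ge G''\,|(I+PA)\omega_2^\top|^2
-\frac CP\big(|\omega_1^\top|^2+G'|\omega_2^\top|^2\big)-CP|A|^2 .
\]
Since $G''=G'/\Lambda$, this and \eqref{tilt} yield
\[
\mathcal N=z_t-\Delta z\ge
G'|\omega_2^\top|^2\Big(\frac1{2\Lambda}-\frac CP\Big)-CP|A|^2
\ge\frac1\Lambda\Big(\frac{cg_0}{P_0^2}-\frac{CP_0}{L^2}\Big)>0 .
\]
Proposition \ref{visc} is proved. \qed

\section{Proof of the main results}\label{s:proof}

Constants may now depend on $N,f,C_0,n$. We use the following standard
facts \cite{ES,CGG,GGIS}. The level set equation has a comparison
principle, so it contracts the supremum norm and preserves Lipschitz
bounds. Its solutions satisfy
$|\phi_t|\le N\|D^2\phi(\cdot,0)\|_\infty$. For smooth periodic data and
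$\delta>0$, the equation
\begin{equation}\label{reg}
\phi_t=\Delta\phi-\frac{D^2\phi(\n\phi,\n\phi)}{\delta^2+|\n\phi|^2}
\end{equation}
has a global smooth solution with the same bounds, and the graph of
$\phi/\delta$ moves by mean curvature. If the data are uniformly bounded
in $C^2$ and converge locally uniformly as $\delta\to0$, then these
solutions converge locally uniformly to the viscosity solution.

\subsection{Proof of Theorem \ref{profile}}

\emph{The smooth flow.} Let $\phi_0$ be $\psi_0$ plus $\sigma$ times a
mollification of $|\n\psi_0|$ at scale one. Since $|\n\psi_0|$ is
Lipschitz,
\[
\big|\phi_0-\psi_0-\sigma|\n\psi_0|\big|+|\n\phi_0-\n\psi_0|+|D^2\phi_0|\le C .
\]
The level set solution $\tilde\phi$ with data $\phi_0$ thus satisfies
$|\tilde\phi-\phi^\ep|+|\tilde\phi_t|\le C$.

Fix $\ep$. For small $\delta$, choose smooth periodic functions
$\phi_0^\delta$, bounded independently of $\delta$, such that
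$\|\phi_0^\delta-\phi_0\|_{C^1(B(0,1/\delta))}\le\delta$,
$|\n\phi_0^\delta|\le C/\ep$ and $|D^2\phi_0^\delta|\le C$. Let
$\phi^\delta$ be the corresponding solution of \eqref{reg}. Let
$s:=C_5\ell^2$, with $C_5$ to be chosen, and write $X=(x,X_{N+1})$. We put
\[
E_t:=\{\phi^\delta(x,t)+s\le\delta X_{N+1}\},\qquad
F(X):=\phi_0^\delta(x)+s-\delta X_{N+1}.
\]
Choose $C_6$ with $|D^2F|\le C_6$ and $|\n F|\le C_6/\ep$. By Taylor's
formula, $\bar k_\pm\le C_6/|\n F|$ on $M_0=\{F=0\}$. So Proposition
\ref{radius} applies with
\[
\bar r_0:=\frac{|\n F|}{(2L+2)C_6}\le\frac1\ep .
\]
Let $\zeta$ be the function constructed in Section \ref{s:motion}.

\emph{The initial inequality.} We claim that if $z:=\zeta(X,0)<\ell$,
then
\begin{equation}\label{init}
F(X)\le z|\n F(X)|+C\ell^2,
\end{equation}
with $C$ independent of $s$ and $\delta$. If $d\le-2\ell$, this follows
from Taylor's formula, since $F\le0$ on $B(X,2\ell)$. Otherwise
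$|d|\le C\ell$, and Taylor's formula gives
$F(X)\le d|\n F(X)|+C\ell^2$. It remains to show that
$(d-z)|\n F(X)|\le C\ell^2$, and we use Lemma \ref{loc}. In its first
case, $|\n F(X)|\le C(r(Y)+\Lambda)$ and
$d-z\le C\Lambda^2/(r(Y)+\Lambda)$. In its second case,
$|\n F(X)|\le|\n F(Y')|+C\ell\le C\ell$ and $d-z\le\Lambda$. This proves
\eqref{init}.

We now fix $C_5$ so large that \eqref{init} implies the hypothesis of
the first statement of Theorem \ref{gen} whenever $|X|\le1/\delta$.
Together with \eqref{top}, this gives
\begin{equation}\label{init2}
u(x,t_1)\le U(\zeta(X,0))+q/2\quad\text{for }|X|\le1/\delta .
\end{equation}

\emph{The comparison.} Let $\hat U(z):=\am+\chi(z+\ell)(U(z)-\am)$. Then
$\|\hat U-U\|_{C^2}\le Cq^2$. For a suitable $C_7=C_7(f)$,
\begin{equation}\label{vert}
C_7q\,\hat U'+f(\hat U)-f(\hat U+q)\ge cq ,
\end{equation}
because $f'\le-c$ near $\alpha_\pm$, and $\hat U'\ge c$ when $\hat U$ is
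away from $\alpha_\pm$. Put
\[
v(X,t):=u(x,t_1+t)-(\ap-\am+1)\,\delta^2e^{(F_1+2N+2)t}(1+|X|^2).
\]
Then $v_t-\Delta v\le f(v)$ wherever $v\ge\am$, and $v<\am$ for
$|X|\ge1/\delta$. We claim that
\begin{equation}\label{comp}
v<\hat U(\zeta+C_7qt)+q\quad\text{for }0\le t\le\ep^{-3}.
\end{equation}
This holds at $t=0$ by \eqref{init2}. Consider a first point of contact.
There $\zeta<\ell$, by \eqref{top}. Note that $C_7qt\le C_7\ep^{n+3}$.

Suppose that $\zeta+C_7qt\le-\ell+1$ at that point. Since $\zeta$ is
Lipschitz, the right side of \eqref{comp} equals $\am+q$ to infinite
order there. Hence $v_t-\Delta v\ge0>f(\am+q)$, which is impossible.

Otherwise $\hat U'>0$, and we can write $v=\hat U(z+C_7qt)+q$ near the
point. Proposition \ref{visc} applies to $z$ with
$\tilde b=b(z+C_7qt)$. It gives
\begin{align*}
v_t-\Delta v-f(v)\ge{}&C_7q\,\hat U'+f(\hat U)-f(\hat U+q)\\
&-\big(\hat U''+f(\hat U)\big)-(\hat U''+\tilde b\hat U')(|\n z|^2-1).
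\end{align*}
The second line is $O(q^2)$, so the right side is positive by
\eqref{vert}. This contradiction proves \eqref{comp}.

\emph{The limit $\delta\to0$.} Since $\phi^\delta\to\tilde\phi$ locally
uniformly,
\[
\limsup_{\delta\to0}d\big((x,0),t\big)\le
\sd\big(x,\{\tilde\phi(\cdot,t)<-s\}\big).
\]
Thus \eqref{comp} and \eqref{zd} give
\[
u(x,t_1+t)\le U\big(\sd(x,\{\tilde\phi(\cdot,t)<-s\})\big)+\ep^n .
\]
The set $\{\tilde\phi(\cdot,t)<-s\}$ contains
$\{\phi^\ep(\cdot,t_1+t)<-C\ell^2\}$. Returning to the original
variables, we obtain the upper bound of the theorem. The reflection
$u\mapsto-u$ changes $w(\xi,t)$ into $-w(-\xi,t)$, $\sigma$ into
$-\sigma$, and $\phi^\ep$ into $-\phi^\ep$. It gives the lower bound.
\qed

\subsection{Proof of Theorems \ref{width}, \ref{error} and Corollary \ref{regular}}

Here we use the original variables. For $t\le\ep^2t_1$ we have
$|\phi-u_0+a|\le C\ep^2|\ln\ep|$. In this range both theorems follow from
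\eqref{top} and Theorem \ref{gen}.

For later times we use Theorem \ref{profile} with $n=2$, whose proof is
valid from the time $\ep^2t_1$ on. The function $\phi$ is
$C_0$-Lipschitz, and $|\phi^\ep-\phi|\le C\ep$. Given $M$, if
$\phi(x,t)\le-C\ep$ with $C$ large, then
$B(x,M\ep)\subset\{\phi^\ep<-\kappa\}$. Hence
$\ue(x,t)\le U(-M)+\ep^2$, which proves Theorem \ref{width}. If $f$ is
odd, then $\phi^\ep=\phi$ and $U(0)=a$. So $\phi\le-\kappa-2C_0\ep^2$
implies $\ue\le U(-\ep)+\ep^2<a$, which proves Theorem \ref{error}.

In the setting of Corollary \ref{regular}, let $d$ be the signed distance
to a smooth flow $\Gamma_t$ on $[0,T]$. It satisfies
$|d_t-\Delta d|\le M|d|$ near $\Gamma_t$. Comparing $\phi$ with multiples
of truncations of $e^{\pm Mt}d$, we see that $\phi$ has the sign of $d$
and that
\begin{equation}\label{nondeg}
|\phi|\ge c\min(|d|,1)\quad\text{on }[0,T].
\end{equation}
By Theorem \ref{error}, $\ue-a$ has the sign of $d$ where
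$|d|\ge C\ep^2|\ln\ep|^2$. Thus $\Gamma^\ep_t$ lies in this tube around
$\Gamma_t$, and it meets every normal segment of the tube. This proves
the first statement.

If the mean curvature is positive, then $\Gamma_t$ initially moves inward
at a positive speed. For small $\kappa$, \eqref{nondeg} gives
\[
\{\phi(\cdot,C\kappa)\le0\}\subset\{\phi(\cdot,0)\le-\kappa\},\qquad
\{\phi(\cdot,C\kappa)\le\kappa\}\subset\{\phi(\cdot,0)\le0\}.
\]
The level set flow preserves inclusions, and
$\{\phi(\cdot,t)\le0\}=\{\mathcal T\ge t\}$ for $t>0$. So
$|\phi(x,t)|<\kappa$ forces $|\mathcal T(x)-t|\le C\kappa$. The second
statement now follows from Theorem \ref{error}. \qed

\subsection{Proof of Theorem \ref{neumann}}

We return to the stretched variables. The proof of Theorem \ref{gen} is
local, so it applies at distance greater than $C_3\ell$ from the
boundary. On a collar of the boundary of width $c/\ep$ we have
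$u(\cdot,0)\ge a+c$. Let $\Theta$ be smooth on $\overline\Omega$, equal to
$0$ near $\partial\Omega$ and to $1$ off the collar. By the maximum
principle, $u$ is at least the solution of $\dot v=f(v)$, $v(0)=a+c$,
minus $Ce^{Ct+(\Theta(\ep x)-1)/\ep}$. Near the boundary and for
$t\le t_1$, this error is exponentially small. Hence Theorem \ref{gen}
and its reflected version hold up to the boundary.

In the definition of $v$, replace $|X|^2$ by $X_{N+1}^2$, so that $v$
satisfies the Neumann condition. By assumption, at boundary points with
$|X_{N+1}|\le1/\delta$ we have $|d|\ge c/\ep$, once $\delta$ is small. By
\eqref{zd}, $\zeta$ is locally constant there, equal to $\ell$ or to
$-2\ell$. In the first case there is no contact. In the second case, a
contact is a maximum of $v$ at which $\n v=0$. Then $v_t-\Delta v\ge0$,
and we reach the same contradiction as before. The rest of the proof is
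unchanged. \qed

\section{Optimality of the estimates}\label{s:opt}

In this section $f(u)=u-u^3$, so that $U(z)=\tanh(z/\sqrt2)$. We put
$\xi_*:=|\ln\ep|/8$. Both examples rest on the attraction between two
nearby layers.

\begin{lem}\label{collapse}
Let $u$ be a bounded super-solution of $u_t=u_{\xi\xi}+f(u)$ for
$|\xi|<H\le\infty$, with $u(\xi,0)\ge U(|\xi|-\xi_*)-\ep$. If $H<\infty$,
assume that $u(\pm H,t)\ge1-\ep$. Then $u>0$ for
$t\ge C\ep^{-1/2}|\ln\ep|$.
\end{lem}

\begin{proof}
Let $\gamma:=\ep^{1/2}$, and solve
\[
\Theta'=(1-\Theta)\sqrt{(1+\Theta)^2/2-\gamma},\qquad \Theta(0)=U(-\xi_*).
\]
Since $1+\Theta(0)\ge\ep^{1/5}$, we have
$(1-\Theta^2)/2\le\Theta'\le(1-\Theta^2)/\sqrt2$. Hence
$\Theta(\xi)\le U(\xi-\xi_*)$ for $\xi\ge0$, and
$\Theta(C|\ln\ep|)\ge1/2$. Moreover
$\Theta''+f(\Theta)=\gamma(1-\Theta)$. The function
$\underline u:=\Theta(|\xi|+\gamma t/4)-\ep$ therefore satisfies, for
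$\xi\ne0$,
\[
\underline u_t-\underline u_{\xi\xi}-f(\underline u)\le
-\tfrac12\gamma(1-\Theta)+f(\Theta)-f(\Theta-\ep)\le0 .
\]
For the last inequality, use $f'\le1$ if $\Theta\le0.9$, and $f'<0$
otherwise. The corner at $\xi=0$ is convex. So $\underline u$ is a
sub-solution, and $u\ge\underline u$.
\end{proof}

The next two statements are in the original variables.

\begin{prop}\label{sharp}
Let $u_0(x)=\sin^2x_1-(2+x_1^2)^{-1}$. For every small $\ep$ there exist
$t\le1$ and $x\in\Gamma^\ep_t$ with
$|\phi(x,t)|\ge48^{-2}\ep^2|\ln\ep|^2$.
\end{prop}

\begin{proof}
All level sets are unions of planes, so $\phi\equiv u_0$. Choose an
integer $j$ such that
\[
\ep|\ln\ep|/48\le(2+j^2\pi^2)^{-1/2}\le\ep|\ln\ep|/24 .
\]
Use stretched time and $\xi:=(x_1-j\pi)/\ep$, and let
$\beta:=\ep^2\xi_*$. For $|\xi|\le1/\ep$, \eqref{w1} gives
\begin{align*}
u(\xi,0)&\ge\ep^2\big(\xi^2/2-|\ln\ep|^2/288\big)\\
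&\ge\beta(\pm\xi-\xi_*)+\ep^2\big((\pm\xi-\xi_*)^2/2+c\,\xi_*^2\big)
\ge w(\pm\xi-\xi_*,\ln\beta)+\ep^2 .
\end{align*}
By \eqref{local} and \eqref{w2}, $u(\xi,t_1)\ge U(|\xi|-\xi_*)-\ep$ for
$|\xi|\le H:=1/(2\ep)$. By Theorem \ref{profile}, $u(\pm H,t)\ge1-\ep$
for $t_1\le t\le\ep^{-3}$. Lemma \ref{collapse} shows that $\ue$ is
positive on the plane $x_1=j\pi$ by the original time
$C\ep^{3/2}|\ln\ep|$. It is negative there initially, so it vanishes at
some intermediate time. On that plane $\phi=-(2+j^2\pi^2)^{-1}$.
\end{proof}

Finally, consider the perturbed equation
\begin{equation}\label{pert}
u_t=\Delta u+\ep^{-2}\big(f(u)-\ep g(u)\big),\qquad
g(u)=-\frac{1-u^2}{\sqrt2},\qquad u_0(x)=\frac{x_1^2-1}{2(x_1^2+1)} .
\end{equation}
It has the exact travelling waves $U((\pm x_1+t)/\ep)$. The limit
interface $\{|x_1|=1-t\}$ is smooth up to its first singular time $t=1$.

\begin{prop}\label{forced}
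For small $\ep$, the solution of \eqref{pert} is positive everywhere at
time $1-\ep|\ln\ep|/20$. At that time the plane $x_1=0$ lies in the
negative phase of the limit, at distance $\ep|\ln\ep|/20$ from the limit
interface.
\end{prop}

\begin{proof}
We use the stretched variables. Since $|u|<1$, the function $u$ is a
super-solution of the unperturbed equation. Theorem \ref{profile} with
$n=3$ gives $u(x,t_1)\ge U(|x_1|-\ep^{-1}-1)-\ep^3$. As in \eqref{vert},
the functions
\[
U\big(\pm x_1-\ep^{-1}-1+(\ep-C\ep^3)(t-t_1)\big)-\ep^3
\]
are sub-solutions of the perturbed equation. Hence
$u\ge U(|x_1|-\xi_*)-\ep$ at the original time $1-\ep|\ln\ep|/10$. By
Lemma \ref{collapse}, $u$ is positive everywhere after a further
original time $C\ep^{3/2}|\ln\ep|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} M. Alfaro, J. Droniou and H. Matano, Convergence rate of
the Allen-Cahn equation to generalized motion by mean curvature, J. Evol.
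Equ. 12 (2012).

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, The singular limit of
the Allen-Cahn equation and the FitzHugh-Nagumo system, J. Differential
Equations 245 (2008); arXiv:0709.4071.

\bibitem{AM} M. Alfaro and H. Matano, On the validity of formal
asymptotic expansions in Allen-Cahn equation and FitzHugh-Nagumo system
with generic initial data, Discrete Contin. Dyn. Syst. Ser. B 17 (2012);
arXiv:1111.3540.

\bibitem{A} B. Andrews, Noncollapsing in mean-convex mean curvature flow,
Geom. Topol. 16 (2012).

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, Non-collapsing in
fully non-linear curvature flows, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 30 (2013).

\bibitem{BP} G. Bellettini and M. Paolini, Quasi-optimal error estimates
for the mean curvature flow with a forcing term, Differential Integral
Equations 8 (1995), 735--752.

\bibitem{B} S. Brendle, A sharp bound for the inscribed radius under mean
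curvature flow, Invent. Math. 202 (2015); arXiv:1309.1459.

\bibitem{C} X. Chen, Generation and propagation of interfaces in
reaction-diffusion equations, J. Differential Equations 96 (1992).

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence
of viscosity solutions of generalized mean curvature flow equations, J.
Differential Geom. 33 (1991), 749--786.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Level set method;
partial regularity in $\R^3$, arXiv:2611.18988.

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, Phase
transitions and generalized motion by mean curvature, Comm. Pure Appl.
Math. 45 (1992).

\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean
curvature I, J. Differential Geom. 33 (1991), 635--681.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of
nonlinear diffusion equations to travelling front solutions, Arch.
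Rational Mech. Anal. 65 (1977).

\bibitem{FLS} J. Fischer, T. Laux and T. M. Simon, Convergence rates of
the Allen-Cahn equation to mean curvature flow: a short proof based on
relative entropies, SIAM J. Math. Anal. 52 (2020), 6222--6233.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii and M.-H. Sato, Comparison
principle and convexity preserving properties for singular degenerate
parabolic equations on unbounded domains, Indiana Univ. Math. J. 40
(1991).

\bibitem{H} G. Huisken, Flow by mean curvature of convex surfaces into
spheres, J. Differential Geom. 20 (1984).

\bibitem{I} T. Ilmanen, Convergence of the Allen-Cahn equation to
Brakke's motion by mean curvature, J. Differential Geom. 38 (1993).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc.,
1968.

\bibitem{MS} P. de Mottoni and M. Schatzman, Geometrical evolution of
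developed interfaces, Trans. Amer. Math. Soc. 347 (1995).

\bibitem{NPV} R. H. Nochetto, M. Paolini and C. Verdi, Optimal interface
error estimates for the mean curvature flow, Ann. Scuola Norm. Sup. Pisa
Cl. Sci. (4) 21 (1994), 193--212.

\bibitem{NV} R. H. Nochetto and C. Verdi, Convergence of double obstacle
problems to the generalized geometric motion of fronts, SIAM J. Math.
Anal. 26 (1995), 1514--1526.

\bibitem{SW} W. Sheng and X.-J. Wang, Singularity profile in the mean
curvature flow, Methods Appl. Anal. 16 (2009).

\end{thebibliography}

\end{document}
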